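\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\lra}{\longrightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[HN types of syzygy bundles]{Harder--Narasimhan types of syzygy bundles in Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in each dimension $n\ge2$, every Harder--Narasimhan type with negative slopes and last rank at least $2n+2$ is the type of the syzygy bundle of a very ample line bundle on a smooth variety of Picard number one. When the Picard group is $\ZZ$, there is a divisibility obstruction, and it is the only obstruction for types of length two in this range. We deduce the optimal bound for the instability of syzygy bundles in each degree.
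\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper determines how unstable a syzygy bundle can be on a variety of Picard number one. Fulger and Langer \cite{fl} raised the question of the stability of these bundles, and Sarkar \cite{sa} has recently shown that it can fail. We take up the problem which this leaves, that of finding the Harder--Narasimhan filtrations which occur. We abbreviate Harder--Narasimhan to HN.

Let $X$ be a smooth complex projective variety of dimension $n\ge2$ and Picard number one. Write $\deg:\Pic X\to\ZZ$ for the surjective homomorphism which vanishes on numerically trivial line bundles and is positive on ample ones. The slope of a torsion-free sheaf $F$ is $\mu(F):=\deg(\det F)/\rk F$. If $L$ is ample and generated by its sections, the \textit{syzygy bundle} (or \textit{kernel bundle}) $M_L$ is defined by the exact sequence
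\begin{equation}\label{eq1}
0\lra M_L\lra H^0(L)\otimes\cO_X\lra L\lra0.
\end{equation}
It has rank $r:=h^0(L)-1$ and degree $-k$, where $k:=\deg L$.

Let $0=F_0\subset F_1\subset\dots\subset F_t=M_L$ be the HN filtration, and let $F_i/F_{i-1}$ have rank $r_i$ and degree $-d_i$. The \textit{HN type} of $M_L$ is
\[\tau(L):=((r_1,d_1),\dots,(r_t,d_t)).\]
All non-zero subsheaves of $M_L$ have negative degree (see Lemma \ref{l1}), so
\begin{equation}\label{eq2}
0<\frac{d_1}{r_1}<\dots<\frac{d_t}{r_t}.
\end{equation}
A sequence of pairs of positive integers satisfying \eqref{eq2} will be called an \textit{admissible type}. We measure instability by the ratio
\begin{equation}\label{eq3}
\rho(L):=\frac{\mu(F_1)}{\mu(M_L)}=\frac{d_1r}{kr_1}.
\end{equation}
Thus $0<\rho(L)\le1$, and $\rho(L)=1$ if and only if $M_L$ is semistable.

Most earlier results are positive. Adapting an argument of Coand\u{a} \cite{co}, Ein, Lazarsfeld and Mustopa proved that, if $\Pic X\cong\ZZ$, then $M_L$ is stable for $k\gg0$ \cite[Proposition C]{elm}. Rekuski \cite{re} obtained an effective asymptotic result for arbitrary Picard number. Jiang and Ren \cite{jr} proved stability on several classes of varieties of Picard number one. Sarkar \cite[Theorem A]{sa} proved it whenever every ample line bundle on $X$ has two independent sections, and gave counterexamples to the general statement in each dimension $n\ge2$. The existence of counterexamples is therefore due to him. Our first theorem shows that, provided the last rank is not too small, \eqref{eq2} is the only constraint, even for very ample $L$.

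\begin{theorem}\label{t1}
Let $n\ge2$ and let $\tau$ be an admissible type with $r_t\ge2n+2$. Then there exist a smooth projective variety $X$ of dimension $n$ and Picard number one, and a very ample line bundle $L$ on $X$, such that $\tau(L)=\tau$.
\end{theorem}

A more precise statement is proved as Theorem \ref{t4}. The varieties used for Theorem \ref{t1} have torsion in their Picard groups. Our second theorem shows that this cannot always be avoided.

\begin{theorem}\label{t2}
Let $n\ge2$.
\begin{itemize}
\item[(i)] If $\Pic X\cong\ZZ$ and $L$ is ample and generated, then none of the integers $d_1+\dots+d_i$ with $1\le i<t$ divides $k$.
\item[(ii)] Let $\tau=((r_1,d_1),(r_2,d_2))$ be admissible, with $r_2\ge2n+2$ and $d_1\nmid d_2$. Then $\tau=\tau(L)$ for a very ample line bundle $L$ on a smooth projective variety $X$ of dimension $n$ with $\Pic X\cong\ZZ$.
\end{itemize}
\end{theorem}

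Let $\nu(k)$ denote the least positive integer which does not divide $k$.

\begin{cor}\label{c1}
Fix $n\ge2$, and consider ample generated line bundles $L$ of degree $k$ on smooth projective varieties $X$ of dimension $n$.
\begin{itemize}
\item[(i)] If $X$ has Picard number one and $k\ge2$, then $\rho(L)>1/k$.
\item[(ii)] If $\Pic X\cong\ZZ$, then $\rho(L)=1$ for $k\le2$, and $\rho(L)>\nu(k)/k$ for $k\ge3$.
\end{itemize}
For each $n$ and $k$, the bounds $1/k$ and $\nu(k)/k$ are the infima of $\rho(L)$ in the respective classes. They remain so if $L$ is required to be very ample.
\end{cor}

Our third theorem concerns the powers of a single line bundle.

\begin{theorem}\label{t3}
Let $n\ge2$, $D\ge1$ and $\Delta\subset\{1,\dots,D\}$. There exist a smooth projective variety $X$ of dimension $n$ with $\Pic X\cong\ZZ$, and a very ample line bundle $A$ on $X$, such that, for $1\le d\le D$, the bundle $M_{A^d}$ is stable if $d\notin\Delta$ and is not semistable if $d\in\Delta$.
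\end{theorem}

The classification of types is not complete. We do not decide which types with $r_t<2n+2$ occur. For $\Pic X\cong\ZZ$ and $t\ge3$, our necessary and sufficient conditions differ, although Example \ref{ex3} shows that the normalised types are still dense. Corollary \ref{c1} is not affected by these restrictions.

In Section \ref{back}, we recall the standard bounds for subsheaves of $M_L$ and deduce Theorem \ref{t2}(i). Section \ref{rings} constructs varieties whose section rings are prescribed in low degrees. The existence results for HN types are proved in Section \ref{types}, and Theorem \ref{t3} in Section \ref{powers}.

All varieties are irreducible and defined over $\CC$. Stability always means slope stability, and tensor powers of line bundles are written as ordinary powers.

\section{Subsheaves of syzygy bundles}\label{back}

In this section, $X$ has Picard number one and $L$ is ample and generated.

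\subsection{Green's bound}

Let $V$ be a vector space and $F\subset V\otimes\cO_X$ a subsheaf of rank $s\ge1$. Put $B:=(\det F)^{-1}$. On the open set where $F$ is locally free, the $s$-th exterior power of the inclusion is a non-zero section of $\bigwedge^sV\otimes B$. The complement of this set has codimension at least $2$, so we obtain
\begin{equation}\label{eq4}
0\ne\omega_F\in\textstyle\bigwedge^sV\otimes H^0(B).
\end{equation}
The next lemma is a case of Green's vanishing theorem \cite[Theorem 3.a.1]{gr}. We give the short proof.

\begin{lem}\label{l1}
If $F\subset M_L$ has rank $s\ge1$ and $B=(\det F)^{-1}$, then $h^0(B)\ge s+1$. In particular, $\deg F<0$.
\end{lem}

\begin{proof}
Put $V:=H^0(L)$. For general $p\in X$, the fibre $F_p\subset V$ is an $s$-dimensional space of sections vanishing at $p$. Choose $p_0,\dots,p_s$ general. Then, for each $i$, no non-zero element of $F_{p_i}$ vanishes at all the $p_j$ with $j\ne i$. Let $\ell_j\in V^*$ be evaluation at $p_j$, and let $b_i\in H^0(B)$ be the contraction of $\omega_F$ with $\bigwedge_{j\ne i}\ell_j$. We have $b_i(p_i)\ne0$, while $b_i(p_j)=0$ for $j\ne i$, because $\ell_j$ vanishes on $F_{p_j}$. So $b_0,\dots,b_s$ are linearly independent.
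\end{proof}

\subsection{Cyclic Picard group}

Suppose now that $\Pic X\cong\ZZ$, with ample generator $H$, so that $L=H^k$. For $j\ge1$, write
\[q(j):=\frac{h^0(H^j)-1}{j}.\]
Note that $\mu(M_L)=-1/q(k)$. Part (i) of the following lemma is the argument of \cite{co} and \cite[Proposition C]{elm}. Subsheaves of the kind used in (ii) appear in \cite{bu,br,dhjs}.

\begin{lem}\label{l2}\
\begin{itemize}
\item[(i)] If $q(j)<q(k)$ for $1\le j<k$, then $M_L$ is stable.
\item[(ii)] If $q(j)>q(k)$ and $h^0(H^{k-j})>0$ for some $j$ with $1\le j<k$, then $M_L$ is not semistable.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $F\subset M_L$ have rank $s$, with $0<s<r$, and degree $-j$. If $j\ge k$, then $\mu(F)<\mu(M_L)$. Otherwise Lemma \ref{l1} gives $s\le jq(j)<jq(k)$, and the conclusion is the same.

(ii) The kernel of $H^0(H^j)\otimes\cO_X\to H^j$ has rank $jq(j)$ and degree at least $-j$. Its slope is therefore at least $-1/q(j)>-1/q(k)$. Multiplication by a non-zero section of $H^{k-j}$ embeds it in $M_L$.
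\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
Suppose that $i<t$ and that $j:=d_1+\dots+d_i$ divides $k$. By Hopf's lemma, the product of two non-zero spaces $U$, $U'$ of sections of line bundles on $X$ has dimension at least $\dim U+\dim U'-1$. Applying this repeatedly, and then using Lemma \ref{l1}, we get
\[r=h^0(H^k)-1\ge\frac kj\bigl(h^0(H^j)-1\bigr)\ge\frac kj\rk F_i.\]
So $\mu(F_i)\le\mu(M_L)$, which is impossible for a proper non-zero term of the HN filtration.
\end{proof}

\section{Varieties with prescribed sections}\label{rings}

Let $\Lambda=\ZZ\oplus\Gamma$, where $\Gamma$ is a finite abelian group, and write $|\lambda|$ for the $\ZZ$-component of $\lambda\in\Lambda$. By a \textit{weighted polynomial ring} we mean a polynomial ring $S=\bigoplus_{\lambda\in\Lambda}S_\lambda$ in finitely many homogeneous variables, whose degrees satisfy $|\lambda|>0$.

The construction below is a variant of Mori's weighted complete intersections \cite{mo}. It uses the following known results.
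\begin{itemize}
\item[(G)] A local complete intersection ring which is factorial in codimension $\le3$ is factorial \cite[Expos\'e XI, Corollaire 3.14]{sga}. Moreover, a finitely generated normal graded domain $R=\bigoplus_{a\ge0}R_a$ with $R_0=\CC$ has the same class group as its local ring at the vertex \cite[Corollary 10.3]{fo}.
\item[(NL)] Let $X'$ be a smooth projective threefold and $N$ a very ample line bundle with $K_{X'}\otimes N$ generated. Then $\Pic X'\to\Pic X$ is an isomorphism for very general $X\in|N|$ \cite[Theorem 1]{rs}.
\end{itemize}

\begin{prop}\label{p1}
Let $S$ be a weighted polynomial ring, $n\ge2$ and $c\ge1$. There exist a smooth projective variety $X$ of dimension $n$, an isomorphism $\Lambda\to\Pic X:\lambda\mapsto\cO_X(\lambda)$ with $\deg\cO_X(\lambda)=|\lambda|$, and a homomorphism of graded rings
\[S\lra\bigoplus_{\lambda\in\Lambda}H^0(\cO_X(\lambda)),\]
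with the following properties.
\begin{itemize}
\item[(i)] $S_\lambda\to H^0(\cO_X(\lambda))$ is bijective whenever $|\lambda|\le c$.
\item[(ii)] $\cO_X(\lambda)$ is very ample whenever $S$ has at least $2n+2$ variables of degree $\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
\textit{The ambient space.} For each $\lambda$ with $|\lambda|\in\{c+1,c+2\}$, adjoin to $S$ a block of $n+2$ new variables of degree $\lambda$. Call the resulting ring $S'$. The degrees of the new variables generate $\Lambda$.

The group $T:=\Hom(\Lambda,\CC^*)$ acts on $\bA:=\Spec S'$. Let $\pi:\bA\setminus\{0\}\to P$ be the quotient. The variety $P$ is the quotient of a weighted projective space by a finite group. Fix $\delta>c$ so divisible that $S'_{(a\delta,0)}$ embeds $P$ for every $a\ge1$.

Let $\bA^\circ\subset\bA$ be the open set on which some variable from each new block is non-zero, and put $P^\circ:=\pi(\bA^\circ)$. After inverting one variable from each block, the ring $S'$ has units in every degree. Hence $\bA^\circ\to P^\circ$ is a $T$-torsor. It follows that $P^\circ$ is smooth and that the homogeneous components of $\pi_*\cO_{\bA^\circ}$ are line bundles $\cO(\lambda)$. The complement of $P^\circ$ in $P$ has codimension $n+2$.

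Put $e:=\dim P-n$. Cut $P$ successively by general $f_1,\dots,f_{e-1}\in S'_{(\delta,0)}$. By Bertini's theorems, the result is a smooth projective variety $X'\subset P^\circ$ of dimension $n+1$. Let $X\subset X'$ be cut out by a very general $f_e\in S'_{(a\delta,0)}$, with $a\gg0$. Then $X$ is smooth and irreducible of dimension $n$.

\textit{Sections.} Let $R:=S'/(f_1,\dots,f_e)$ and $Z:=\Spec R$. Then $Z\setminus\{0\}$ is a $T$-torsor over $X$, so it is smooth of dimension $n+1$. Thus $R$ is a complete intersection with at most an isolated singularity. It is therefore a normal domain, and
\[R=H^0(Z\setminus\{0\},\cO_Z)=\bigoplus_\lambda H^0(\cO_X(\lambda)).\]
For $|\lambda|\le c$ we have $R_\lambda=S_\lambda$, which proves (i). The same description of the sections holds for $X'$.

\textit{The Picard group.} Suppose that $n\ge3$. Then $\dim R\ge4$, so $R$ is factorial by (G). Hence every line bundle on $X$ becomes trivial on $Z\setminus\{0\}$. The units of $R$ are constant, so the $T$-linearisations of the trivial bundle correspond bijectively to the characters of $T$. By descent, $\Lambda\to\Pic X$ is an isomorphism.

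If $n=2$, this argument applies to $X'$. Since $X$ is a very general member of a sufficiently ample complete linear system on $X'$, the conclusion for $X$ follows from (NL). In both cases $\cO_X((\delta,0))$ is ample, so $\deg\cO_X(\lambda)=|\lambda|$.

\textit{Very ampleness.} Let $z_1,\dots,z_m$ be the variables of degree $\lambda$ in $S$, and suppose that $m\ge2n+2$. Their common zero set has codimension $m>n$ in $P$, so it misses $X$. On its complement in $P^\circ$, they define a morphism $\phi$ to $\mathbb P^{m-1}$. This morphism is smooth, because $\phi\circ\pi$ is smooth.

The subschemes of length $2$ contained in fibres of $\phi$ therefore form a family of dimension at most
\[(m-1)+2(\dim P-m+1)=2\dim P-m+1.\]
A subscheme of length $2$ imposes two conditions on a very ample linear system. So each of our $e$ general cuts lowers the dimension of this family by at least $2$. The members contained in $X$ form a family of dimension at most $2n+1-m<0$, and hence there are none. Thus $\phi|_X$ is a closed embedding. Only finitely many $\lambda$ are involved, so this proves (ii).
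\end{proof}

\section{Prescribing the HN type}\label{types}

\subsection{The construction}

Fix $n\ge2$ and an admissible type $\tau$, and put $k:=d_1+\dots+d_t$. Choose $\epsilon_1,\dots,\epsilon_t\in\Lambda$ with $|\epsilon_i|=d_i$, and write
\[\lambda_i:=\epsilon_1+\dots+\epsilon_i,\qquad\lambda_0:=0.\]
Let $S$ be a weighted polynomial ring. Suppose that we are given non-zero elements $x_i\in S_{\epsilon_i}$ for $2\le i\le t$, and subspaces $Y_i\subset S_{\lambda_i}$ for $1\le i\le t$, with
\[\dim Y_1=r_1+1,\qquad\dim Y_i=r_i\quad(i\ge2).\]
We set $x_1:=0$ and $V_0:=0$, and define
\[V_i:=x_iV_{i-1}+Y_i\subset S_{\lambda_i}.\]
As in Brenner's work on monomial syzygy bundles \cite{br}, the destabilising subsheaves will come from sections with a common factor.

\begin{prop}\label{p2}
Suppose that
\begin{itemize}
\item[(a)] for each $i$, a basis of $Y_i$ is a regular sequence on $S/(x_i)$;
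\item[(b)] $V_t=S_{\lambda_t}$;
\item[(c)] $S$ has at least $2n+2$ variables of degree $\lambda_t$.
\end{itemize}
Let $X$ be given by Proposition \ref{p1} with $c=2k$. Then $L:=\cO_X(\lambda_t)$ is very ample, $\tau(L)=\tau$, and the HN quotients of $M_L$ are stable.
\end{prop}

\begin{proof}
Very ampleness follows from (c). By (a), the sum defining $V_i$ is direct. Put $F_0:=0$ and
\[F_i:=\ker\bigl(V_i\otimes\cO_X\lra\cO_X(\lambda_i)\bigr)\qquad(1\le i\le t).\]
Then $\rk F_i=r_1+\dots+r_i$, and $F_t=M_L$ by (b). Multiplication by $x_i$ identifies $F_{i-1}$ with $F_i\cap(x_iV_{i-1}\otimes\cO_X)$. So $G_i:=F_i/F_{i-1}$ is a subsheaf of $Y_i\otimes\cO_X$ of rank $r_i$. Moreover, the evaluation map $\operatorname{ev}:Y_i\otimes\cO_X\to\cO_X(\lambda_i)$ satisfies
\begin{equation}\label{eq5}
\operatorname{ev}(G_i)\subset x_i\,\cO_X(\lambda_{i-1}).
\end{equation}

We claim that
\begin{equation}\label{eq6}
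\deg G\le-d_i\quad\text{for every non-zero subsheaf }G\subset G_i.
\end{equation}
Let $G$ have rank $s$ and determinant $\cO_X(-\beta)$, and suppose that $|\beta|<d_i$. By \eqref{eq4} and Proposition \ref{p1}(i), we have
\[0\ne\omega_G\in\textstyle\bigwedge^sY_i\otimes S_\beta.\]
Let $\partial$ be the differential of the Koszul complex $\bigwedge^\bullet Y_i\otimes S$. Where $G$ is locally free, $\omega_G$ is locally an exterior product of sections of $G$. By \eqref{eq5}, $\partial\omega_G$ is a multiple of $x_i$ there. For $i=1$, this says that $\partial\omega_G=0$. For $i\ge2$, the quotient by $x_i$ extends over the remaining set of codimension at least $2$, so that
\[\partial\omega_G=x_i\eta,\qquad\eta\in\textstyle\bigwedge^{s-1}Y_i\otimes H^0(\cO_X(\beta+\lambda_{i-1})).\]
Since $|\beta+\lambda_i|\le2k$, these identities hold already over $S$.

Thus $\omega_G$ gives a cycle in $\bigwedge^\bullet Y_i\otimes S/(x_i)$. By (a), this complex is exact in homological degree $s\ge1$, so the cycle is a boundary. The coefficients of $\omega_G$ therefore lie in the ideal generated by $x_i$ and $Y_i$. This ideal is zero in degree $\beta$, because $|\beta|<d_i\le|\lambda_i|$. Hence $\omega_G=0$, and this contradiction proves \eqref{eq6}.

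In particular, $\deg G_i\le-d_i$ for all $i$. Since $\sum\deg G_i=-k$, equality holds for all $i$. If $G\subset G_i$ has rank $s$ with $0<s<r_i$, then \eqref{eq6} gives
\[\mu(G)\le-d_i/s<\mu(G_i).\]
So $G_i$ is stable. By \eqref{eq2}, the slopes of the $G_i$ are strictly decreasing, and the $F_i$ form the HN filtration of $M_L$.
\end{proof}

\begin{theorem}\label{t4}
Let $n\ge2$ and let $\tau$ be admissible with $r_t\ge2n+2$. Suppose that the only solution of
\begin{equation}\label{eq7}
c_1\epsilon_1+\dots+c_t\epsilon_t=\epsilon_1+\dots+\epsilon_t
\end{equation}
in non-negative integers is $c_1=\dots=c_t=1$. Then there exist a smooth projective variety $X$ of dimension $n$ with $\Pic X\cong\Lambda$, and a very ample line bundle $L$ on $X$, such that $\tau(L)=\tau$. The HN quotients of $M_L$ are stable.
\end{theorem}

\begin{proof}
Let the variables of $S$ be $x_2,\dots,x_t$ together with bases of $Y_1,\dots,Y_t$. Conditions (a) and (c) of Proposition \ref{p2} then hold.

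For (b), consider a monomial of degree $\lambda_t$ having $a_i$ factors from $Y_i$ and $b_i$ factors equal to $x_i$, where $b_1=0$. The integers
\[c_i:=b_i+a_i+a_{i+1}+\dots+a_t\]
satisfy \eqref{eq7}, so they all equal $1$. From $c_1=1$, we see that $a_l=1$ for one index $l$ and that the other $a_i$ vanish. It follows that $b_i=0$ for $i\le l$ and $b_i=1$ for $i>l$. So the monomial lies in $x_t\cdots x_{l+1}Y_l\subset V_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\Gamma=(\ZZ/(k+1))^t$, with standard generators $\gamma_1,\dots,\gamma_t$, and put $\epsilon_i:=(d_i,\gamma_i)$. A solution of \eqref{eq7} satisfies $0\le c_i\le k$ and $c_i\equiv1\bmod(k+1)$. So $c_i=1$ for all $i$, and Theorem \ref{t4} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(ii)]
Take $\Lambda=\ZZ$ and $\epsilon_i=d_i$. A solution of \eqref{eq7} other than $(1,1)$ has $c_1=0$ or $c_2=0$. The second case is excluded, since $d_1\nmid d_2$. If $d_2\nmid d_1$, so is the first, and Theorem \ref{t4} applies.

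There remains the case $d_1=ud_2$, where necessarily $u\ge2$. Let $S$ have one variable $x$ of degree $d_2$, variables $y_1,\dots,y_{r_1}$ of degree $d_1$, and variables $z_1,\dots,z_{r_2}$ of degree $k$. Put
\[x_2:=x,\qquad Y_1:=\langle x^u,y_1,\dots,y_{r_1}\rangle,\qquad Y_2:=\langle z_1,\dots,z_{r_2}\rangle.\]
Conditions (a) and (c) of Proposition \ref{p2} hold. Since $2d_1>k$, the monomials of degree $k$ are $x^{u+1}$, the $xy_i$ and the $z_i$. So (b) holds as well.
\end{proof}

\subsection{The optimal bounds}

\begin{proof}[Proof of Corollary \ref{c1}]
If $M_L$ is not semistable, then $t\ge2$, so $d_1<k$ and $r_1<r$. By \eqref{eq3},
\[\rho(L)>d_1/k\ge1/k.\]
If in addition $\Pic X\cong\ZZ$, Theorem \ref{t2}(i) gives $d_1\nmid k$. This forces $k\ge3$ and $d_1\ge\nu(k)$. The stated inequalities also hold when $\rho(L)=1$, since $\nu(k)\le k-1$ for $k\ge3$.

For optimality, put $j=1$ in case (i) and $j=\nu(k)$ in case (ii). The type $((N,j),(2n+2,k-j))$ is admissible for large $N$. By Theorem \ref{t1} in case (i), and Theorem \ref{t2}(ii) in case (ii), it equals $\tau(L)$ for a very ample $L$ on a variety of the required kind. Then
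\[\rho(L)=\frac jk\left(1+\frac{2n+2}N\right),\]
which tends to $j/k$ as $N\to\infty$.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex1}
The type $((4n+5,2),(2n+2,1))$ satisfies the hypotheses of Theorem \ref{t2}(ii). We obtain a linearly normal $X\subset\mathbb P^{6n+7}$ with $\Pic X\cong\ZZ$ and hyperplane bundle $L=H^3$, for which $M_L$ is not semistable. By Corollary \ref{c1}(ii), the exponent $3$ is the least possible. Here $h^0(H)=1$, so every ample line bundle on $X$ has a section. Hence the two sections required in \cite[Theorem A]{sa} cannot be reduced to one.
\end{ex}

\begin{ex}\label{ex2}
If $k\ge3$ is odd, then $\nu(k)=2$. In the examples with $\rho(L)$ close to $2/k$, the ring $S$ has many variables of degree $2$, so $H^2$ is very ample by Proposition \ref{p1}(ii). Thus $\rho(L)$ has no positive lower bound independent of $k$, even on surfaces with $\Pic X\cong\ZZ$ and $H^2$ very ample.
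\end{ex}

\begin{ex}\label{ex3}
Normalise a type by dividing the ranks by their sum and the degrees by their sum. Every normalised admissible type is a limit of normalised types $\tau(L)$, with $L$ very ample and $\Pic X\cong\ZZ$.

To see this, first multiply all ranks by $2n+2$. Next, let the vector $(d_1,\dots,d_t)$ vary in a small ball on which \eqref{eq2} holds. The non-negative integer solutions of $\sum(c_i-1)d_i=0$ are uniformly bounded on this ball. So solutions other than $(1,\dots,1)$ occur only along finitely many hyperplanes. Choose a rational point outside these, clear denominators, and apply Theorem \ref{t4} with $\Lambda=\ZZ$. In particular, HN filtrations of every length occur when $\Pic X\cong\ZZ$.
\end{ex}

\section{Powers of a very ample line bundle}\label{powers}

\begin{proof}[Proof of Theorem \ref{t3}]
We build a weighted polynomial ring $S$, with $\Lambda=\ZZ$, in stages. Write $q(j):=(\dim S_j-1)/j$. Begin with one variable $x$ of degree $1$ and $2n+2$ variables of degree $3$. For $d=1,\dots,D$ in turn, adjoin further variables as follows.

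If $d\notin\Delta$, adjoin $N$ variables of degree $3d$. This increases $\dim S_{3d}$ by $N$ and does not affect lower degrees. For large $N$, we get
\begin{equation}\label{eq8}
q(j)<q(3d)\quad\text{for }1\le j<3d.
\end{equation}

If $d\in\Delta$, adjoin $N$ variables of degree $3d-1$. We have $S_1=\langle x\rangle$ and $2(3d-1)>3d$, so $\dim S_{3d-1}$ and $\dim S_{3d}$ each increase by exactly $N$. For large $N$, we get
\begin{equation}\label{eq9}
q(3d-1)>q(3d).
\end{equation}

Variables adjoined at later stages have degree greater than $3d$, so they do not disturb \eqref{eq8} or \eqref{eq9}. Now apply Proposition \ref{p1} with $c=3D$ and put $A:=\cO_X(3)$. This line bundle is very ample. For $j\le3D$, the numbers $q(j)$ agree with those of Section \ref{back}. If $d\notin\Delta$, then $M_{A^d}$ is stable by \eqref{eq8} and Lemma \ref{l2}(i). If $d\in\Delta$, then, since $h^0(\cO_X(1))=1$, it is not semistable by \eqref{eq9} and Lemma \ref{l2}(ii).
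\end{proof}

\begin{rem}\label{r1}
For fixed $X$ and $A$ as in Theorem \ref{t3}, the bundle $M_{A^d}$ is stable for all large $d$ by \cite[Proposition C]{elm}. The theorem shows that stability for one value of $d$ need not persist to the next. It also shows that no bound on the threshold can depend on the dimension alone, even when $A$ is very ample and $\Pic X\cong\ZZ$. Effective bounds, such as those asked for in \cite[Problem 2.4]{elm} and obtained in \cite{re}, must therefore involve further invariants of $(X,A)$.
\end{rem}

\end{document}
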